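\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\laz}{\mathbb L}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\DM}{\operatorname{DM}_{gm}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Equivalence relations on cycles and pure symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
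We determine which equivalence relations on algebraic cobordism, and on Chow groups mod $p$, arise from killing the classes that come from a variety over a rational function field. For $p=2$, every finitely generated adequate relation stable under Steenrod operations is described by one pure symbol. It follows that the thick tensor ideal generated by any Chow motive mod $2$ is the annihilator of a single geometric motive. We apply this to closed points of the Balmer spectrum.
\end{abstract}

\section{Introduction}

A category of pure motives depends on the choice of an adequate equivalence relation on cycles. With finite coefficients, the coarsest such relation has a geometric description. Vishik \cite{INCHKm} proved that a numerically trivial cycle mod $p$ comes from an anisotropic variety, once enough variables are adjoined to the ground field. For $p=2$, he then showed \cite{VPS} that one pure symbol in Milnor's K-theory records the fields over which the cycle stays numerically trivial; see \cite{BP} for a $BP$-version. These results underlie the study of the isotropic points of the Balmer spectrum of Voevodsky motives \cite{BSPS}.

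Intersection numbers, however, see only a small part of the category. For instance, they miss all torsion motives. We show that varieties and symbols describe the finer relations as well, the only obstruction coming from cohomological operations.

Let $k$ be a field of characteristic zero. We write $k(A)$ for a finitely generated purely transcendental extension. An adequate relation is specified by its \emph{ideal}: the subgroups $\cI(Y)$ of classes equivalent to zero on smooth projective varieties $Y$. A projective variety $Z$ over $k(A)$ defines the \emph{norm ideal} $\cN_Z$. It consists of the classes on $Y$ which, over $k(A)$, are push-forwards from $Z\times Y$. Our main result characterises such ideals.

\begin{thm}\label{A}
The norm ideals of non-empty smooth projective varieties over the fields $k(A)$ are exactly:
\begin{itemize}
\item[(1)] in algebraic cobordism $\Omega^*$, the finitely generated ideals which contain a positive integer and are stable under Landweber--Novikov operations;
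\item[(2)] in $\Ch^*=\operatorname{CH}^*/p$, the finitely generated ideals stable under Steenrod operations.
\end{itemize}
The variety realising a given ideal can be chosen to do so over all extensions $L/k$ simultaneously.
\end{thm}

For a cycle $u$ mod $p$, let $\St(u)$ be the ideal generated by $u$ and its iterated Steenrod powers.

\begin{thm}\label{B}
Let $u$ be a cycle mod $2$ on a smooth projective $k$-variety. There is a pure symbol $\alpha\in K^M_*(k(A))/2$ of positive degree such that, for every $L/k$, every smooth projective $Y/L$ and every $v\in\Ch^*(Y)$, the following are equivalent:
\begin{itemize}
\item[(1)] $v\in\St(u_L)$;
\item[(2)] $v_{L(A)}$ is a sum of classes of subvarieties $W\subset Y_{L(A)}$ whose function fields split $\alpha$.
\end{itemize}
\end{thm}

Taking $Y=\operatorname{Spec}(L)$ recovers the results on numerical equivalence quoted above. Allowing arbitrary $Y$ gives control over all Hom-groups between Chow motives, and so over $\DM(k;\ff_2)$.

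\begin{thm}\label{C}
\begin{itemize}
\item[(1)] For every Chow motive $M$ mod $2$, there is $K_M\in\DM(k;\ff_2)$ such that a geometric motive $N$ lies in the thick tensor ideal $\la M\ra$ if and only if $N\otimes K_M=0$.
\item[(2)] Every closed point of the Balmer spectrum of $\DM(k;\ff_2)$ contains exactly one of $M$ and $K_M$.
\item[(3)] Every point specialises to a closed point containing the same Chow motives.
\end{itemize}
\end{thm}

Here $K_M$ is the extended reduced Rost motive \cite{BSPS} of a pure symbol. So pure symbols decide which Chow motives vanish at any closed point, isotropic or not. An object annihilating a numerically trivial $M$ was found in \cite[Corollary 4.6]{VPS}; the content of (1) is that $K_M$ annihilates nothing outside $\la M\ra$. The role of $K_M$ is similar to that of the Koszul objects of Balmer and Gallauer for permutation modules \cite{BG}. Vishik asks in \cite{BSPS} whether his points of boundary type are the closed points. We show that no Chow motive distinguishes such a point from its specialisations, but do not settle the question itself.

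The variety in Theorem \ref{A} is obtained by repeated generic linkage, a construction going back to Peskine--Szpiro \cite{PS} and Huneke--Ulrich \cite{HU}. The key observation is that each link pushes the unwanted classes one step deeper into a finite filtration. Three ideas are borrowed from \cite{INCHKm}: the use of generic complete intersections, twisting by high powers of line bundles, and choosing a good lift of a cycle to cobordism. The passage to symbols refines arguments of Colliot-Th\'el\`ene--Levine \cite{CTL} and of \cite{VPS}.

Section \ref{two} treats cobordism. Section \ref{three} treats Chow groups and symbols. The applications are in Section \ref{four}.

\section{The main theorem}\label{two}

Varieties may be disconnected, and individual classes are taken to be homogeneous. Let $H$ be one of $\Omega^*$, $\Omega^*/m$, $\Ch^*$. We use the standard properties of these theories from \cite{LM}. For a smooth $Y$ over $L\supset k$, the map $H(Y)\to H(Y_{L(A)})$ is surjective by homotopy invariance and localisation. It is injective by restriction to a general rational point of the affine space $A$. We always identify these two groups.

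\begin{defi}
An \emph{ideal} of $H$ is a collection of graded subgroups $\cI(Y)\subset H(Y)$, for smooth projective $Y$, preserved by all correspondences. The ideal $(u_i)$ generated by classes $u_i\in H(X_i)$ consists of the sums $\sum(\Gamma_i)_*u_i$ with $\Gamma_i\in H(X_i\times Y)$. For a projective $Z$ over $k(A)$, put
$$\cN_Z(Y)=\operatorname{im}\big(H_*(Z\times Y_{k(A)})\to H_*(Y_{k(A)})\big)\subset H(Y).$$
\end{defi}

Both constructions make sense for $Y$ over any extension $L/k$, and their values do not change when further variables are adjoined. In Sections \ref{two} and \ref{three}, inclusions and equalities between them are asserted \emph{for all $L$ and all $Y/L$}. Note that $\cN_{Z\sqcup Z'}=\cN_Z+\cN_{Z'}$.

For a morphism $f:V\to X$ of smooth projective varieties, put $N_f=f^*T_X-T_V$ and $[f]=f_*(1)$. The Landweber--Novikov operation attached to a partition $I$ is given by
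$$S_I[f]=f_*\,m_I(N_f),$$
where $m_I$ is the monomial symmetric function of the Chern roots. It lowers dimension by $|I|$. We have $S_\emptyset=\mathrm{id}$, and each composite $S_JS_I$ is an integral combination of the $S_K$. The formula shows that $\cN_Z$ is stable under all $S_I$, for smooth $Z$.

\begin{lem}[cf. {\cite[Proposition 4.5]{INCHKm}}]\label{gci}
Let $\mathcal G$ be a very ample line bundle on a smooth projective $P$, and let $g:V\to P_{k(A)}$ be the zero locus of $r$ generic sections, where $A=H^0(P,\mathcal G)^r$. Then $V$ is smooth, $[g]=c_1(\mathcal G)^r$, and $g^*:H(P\times Y)\to H(V\times Y)$ is surjective for all $Y/L$.
\end{lem}

\begin{proof}
The universal zero locus in $P\times A$ is a vector bundle over $P$, and $V$ is its generic fibre over $A$. Apply generic smoothness, homotopy invariance and localisation.
\end{proof}

The following statement is the core of the paper.

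\begin{thm}\label{core}
Let $m>0$, $H=\Omega^*/m$, and let $u\in H(X)$ be a class of dimension $d$ on a smooth projective $X$. There is a smooth projective $Z$ of dimension $\le d$ over some $k(A)$ such that $\cN_Z$ is the ideal generated by all the $S_Iu$.
\end{thm}

\begin{proof}
We may assume that $X$ is connected. Since $mH=0$, we can write $u=[f]$ for some $f:V\to X$, with $V$ smooth projective of pure dimension $d$. To any such $f$ we attach the following ideals:
\begin{itemize}
\item $\cC(f)$ is generated by the classes $f_*(c)\in H(X)$, where $c$ runs over all monomials in the Chern classes of $N_f$, including $1$;
\item $\cF^e(f)$ is generated by the monomials $c\in H(V)$ themselves, of degree $\ge e$.
\end{itemize}
Thus $\cC(f)$ is generated by the $S_I[f]$, while $\cF^0(f)=\cN_V$ and $\cF^{d+1}(f)=0$.

\medskip\noindent{\bf Step 1.} We describe the effect of one link.

\begin{claim}\label{link}
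Over some $k(A)$ there is $f':V'\to X$, with $V'$ smooth projective of pure dimension $d$, such that:
\begin{itemize}
\item[(a)] $\cC(f')\subset\cC(f)$;
\item[(b)] $[f']+[f]$ is a combination of the $S_I[f]$, $|I|>0$, with coefficients in the Lazard ring $\laz$;
\item[(c)] $\cF^e(f')\subset\cC(f)+\cF^{e+1}(f)$ for all $e\ge0$.
\end{itemize}
Here the ideals of $f'$ are evaluated on the varieties $Y_{L(A)}$, with $Y$ defined over $L$.
\end{claim}

\begin{proof}
Modulo $m$, the $m$-series of the formal group law is divisible by $x^2$. Hence, for any line bundle $\mathcal L$, we have $c_1(\mathcal L^{m^\nu})=0$ in $H$ for all large $\nu$.

Embed $V$ into $\pp^n$ by a very ample line bundle with $c_1=0$. Together with $f$, this gives a closed embedding $i:V\to P=X\times\pp^n$, whose codimension $r$ we may take to be at least $2$. The hyperplane class of $\pp^n$ restricts to zero on $V$. So the normal bundle $N$ of $i$ has the same Chern classes as $N_f$, and
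\begin{equation}\label{restr}
i^*H(P\times Y)=f^*H(X\times Y).
\end{equation}

Let $\pi:\wt P\to P$ be the blow-up of $V$, and $\varphi:\wt P\to X$ the projection. Let $j:E\to\wt P$ be the exceptional divisor, with $\rho:E=\pp(N)\to V$. Choose $\mathcal L$ on $P$ with $c_1(\mathcal L)=0$ such that $\mathcal G=\pi^*\mathcal L\otimes O(-E)$ is very ample. Let $g:V'\to\wt P_{k(A)}$ be the zero locus of $r$ generic sections of $\mathcal G$, and put $f'=\varphi g$.

Set $\zeta=c_1(\mathcal G)=c_1(O(-E))$ and $z=j^*\zeta=c_1(O(1))$. The class $j_*(1)$ is the formal inverse of $\zeta$. Therefore $\zeta=\varepsilon(\zeta)j_*(1)$, for a homogeneous power series $\varepsilon$ over $\laz$ of degree $0$ with $\varepsilon(0)=-1$. By the projection formula,
\begin{equation}\label{onE}
g_*g^*(y)=y\,\zeta^r=j_*\big(j^*(y)\,\varepsilon(z)z^{r-1}\big),\qquad y\in H(\wt P\times Y).
\end{equation}

We have $N_{f'}=g^*\mathcal W$, where $\mathcal W=r\mathcal G+\varphi^*T_X-T_{\wt P}$. The Euler sequence gives, in $K_0(E)$,
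$$j^*\mathcal W=r\,j^*\mathcal G+\rho^*N_f-\rho^*N\otimes O(1)-O(-1)+1.$$
So the Chern classes of $j^*\mathcal W$ are homogeneous polynomials over $\laz$ in $z$ and the Chern classes of $N_f$.

Let $R^e\subset H^e(V)$ be the set of values of homogeneous polynomials of degree $e$ over $\laz$ in the Chern classes of $N_f$. The ring $\laz$ lives in degrees $\le0$, so only Chern monomials of degree $\ge e$ occur. Thus $R^e\subset\cF^e(f)(V)$. Quillen's formula for the push-forward from a projective bundle (see \cite[Section 5]{Sym}) shows that $\rho_*(z^{r-1+a})\in R^a$ for $a\geq 0$, and that for $a=0$ the polynomial has constant term $1$.

Fix a Chern monomial $c$ of degree $e$, and put
$$\theta=c(j^*\mathcal W)\,\varepsilon(z)z^{r-1},\qquad\theta_b=\rho_*(z^b\theta)\in R^{e+b}\quad(b\ge0).$$
By (\ref{onE}), $f'_*\,c(N_{f'})=f_*(\theta_0)$. This proves (a). For $c=1$, the polynomial $\theta_0$ has constant term $-1$, which proves (b).

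For (c), take any class in $H(V'\times Y)$. By Lemma \ref{gci}, it equals $g^*y$ with $y\in H(\wt P\times Y)$. By localisation, $y=\pi^*y_0+j_*y_1$. Then $j^*y=\rho^*i^*y_0+c_1(O(-1))y_1$. Using (\ref{restr}) and the projective bundle theorem, we get
$$j^*y=\rho^*f^*x_0+\sum_{b\ge1}z^b\rho^*x_b,\qquad x_0\in H(X\times Y),\quad x_b\in H(V\times Y).$$
By (\ref{onE}), the push-forward of $c(N_{f'})\cdot g^*y$ to $Y$ equals that of $\theta\cdot j^*y$. The latter is
$$(x_0)_*(f_*\theta_0)+\sum_{b\ge1}(x_b)_*(\theta_b).$$
The first term lies in $\cC(f)$, and the others lie in $\cF^{e+1}(f)$. The same computation applies to monomials of degree greater than $e$.
\end{proof}

\noindent{\bf Step 2.} We iterate the construction.

Put $f_0=f$, and let $f_{l+1}:V_{l+1}\to X$ be obtained from $f_l$ by Claim \ref{link}. By (a) and (c),
$$\cN_{V_{d+1}}=\cF^0(f_{d+1})\subset\cC(f)+\cF^1(f_d)\subset\dots\subset\cC(f)+\cF^{d+1}(f)=\cC(f).$$
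By (b), $u$ differs from $\pm[f_{d+1}]$ by an $\laz$-combination of finitely many classes $w=S_I[f_l]\in H(X)$ with $|I|>0$. These have dimension less than $d$, and $S_Jw\in\cC(f_l)\subset\cC(f)$ for all $J$.

We now use induction on $d$, the case $d<0$ being trivial. It gives varieties $Z_w$ of dimension less than $d$ with $w\in\cN_{Z_w}\subset\cC(f)$. Over a common field $k(A)$, let $Z$ be the disjoint union of $V_{d+1}$ and the $Z_w$. Then $u\in\cN_Z\subset\cC(f)$. Since $\cN_Z$ is stable under the $S_I$, it equals $\cC(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $\cI=(u_1,\dots,u_s)$ be stable and contain $m>0$. Apply Theorem \ref{core} to each $u_i$ and take the disjoint union. We get $Z$ with $\cN_Z+m\Omega^*=\cI$. Let $Z_0$ be the generic divisor of degree $m$ on $\pp^1$. By Lemma \ref{gci}, $\cN_{Z_0}$ is generated by $c_1(O(m))=m\cdot[pt]$, so it equals $m\Omega^*$. Hence $\cN_{Z\sqcup Z_0}=\cI$.

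Conversely, let $Z\neq\emptyset$ be smooth projective over $k(A)=k(\pp^n)$. The ideal $\cN_Z$ is stable and contains the degree of any closed point of $Z$. Choose a smooth projective $\mathcal Z$ over $k$ with a morphism to $\pp^n$ whose generic fibre is $Z$. Let $u\in\Omega^n(\mathcal Z)$ be the pull-back of the class of a rational point. All rational points of $\pp^n_{k(A)}$ have the same class, so $u=[Z\to\mathcal Z_{k(A)}]$. The restriction $\Omega^*(\mathcal Z\times Y)\to\Omega^*(Z\times Y)$ is surjective by localisation. The projection formula now gives $\cN_Z=(u)$.
\end{proof}

\section{Steenrod operations and pure symbols}\label{three}

From now on $H=\Ch^*$. Let $P=\sum P^i$ be the total Steenrod operation \cite{Br}. It is multiplicative, commutes with pull-backs, and sends a divisor class $x$ to $x+x^p$. It satisfies the Riemann--Roch formula
\begin{equation}\label{RR}
P(f_*y)=f_*\big(P(y)\,w(N_f)\big),\qquad w=\textstyle\prod(1+\lambda^{p-1}),
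\end{equation}
where $\lambda$ runs over the Chern roots. We call an ideal \emph{stable} if all $P^i$ preserve it. By (\ref{RR}), this may be checked on generators. In particular, $\St(u)$ is stable, and so is $\cN_Z$ for smooth $Z$.

Write $s_I(f)\in\Ch^*(X)$ for the image of $S_I[f]$. The next lemma is a variant of \cite[Proposition 4.3]{INCHKm}.

\begin{lem}\label{lift}
Every $u\in\Ch_d(X)$ equals $[f]$ for some $f:V\to X$, with $V$ smooth projective of pure dimension $d$, such that all $s_I(f)$ lie in $\St(u)$.
\end{lem}

\begin{proof}
Call a partition \emph{ordinary} if none of its parts has the form $p^\nu-1$. For $i>0$ not of this form, there is a smooth projective $M_i$ of dimension $i$ with $s_{(i)}(M_i)\ne0$ in $\ff_p$: a projective space or a Milnor hypersurface. For an ordinary $I$, put $M_I=\prod_{i\in I}M_i$. The number $s_J(M_I)$ vanishes unless $J$ refines $I$, and $s_I(M_I)\ne0$.

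Start with any $f$ representing $u$. Go through the non-empty ordinary $I$ with $|I|\le d$, in order of increasing $|I|$ and, for equal $|I|$, of increasing length. At each stage, add to $V$ the variety $V_I\times M_I$, where $V_I\to X$ represents $-s_I(f)/s_I(M_I)$. This makes $s_I(f)$ zero. It changes neither $[f]$ nor the classes treated earlier. In the end, $s_I(f)=0$ for all non-empty ordinary $I$.

Let $U\in H^*(MU;\ff_p)$ be the Thom class. By (\ref{RR}), the map $H^*(MU;\ff_p)\to\Ch^*(X)$, $m_IU\mapsto s_I(f)$, commutes with the $P^i$. By Milnor's theorem \cite[Theorem 2]{Mi}, the source is generated under the $P^i$ by the $m_IU$ with $I$ ordinary (for $p=2$, read $P^i=Sq^{2i}$). So the image is generated under the $P^i$ by $s_\emptyset(f)=u$.
\end{proof}

\begin{thm}\label{chow}
For every $u\in\Ch_d(X)$, there is a smooth projective $Z$ of dimension $\le d$ over some $k(A)$ with $\cN_Z=\St(u)$.
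\end{thm}

\begin{proof}
Apply Theorem \ref{core} with $m=p$ to the class $[f]$ of Lemma \ref{lift}. The morphism of theories $\Omega^*/p\to\Ch^*$ is surjective. So in $\Ch^*$ we have $u\in\cN_Z=(s_I(f))_I\subset\St(u)$. As $\cN_Z$ is stable, equality holds.
\end{proof}

Theorem \ref{A}(2) follows by taking disjoint unions, including $Z_0$ to make the variety non-empty. The converse is proved exactly as in part (1).

Now let $p=2$. For any projective $Z$, possibly singular, the definition of push-forward gives the following description:
\begin{equation}\label{descr}
\begin{array}{c}\cN_Z(Y)\text{ is spanned by the classes of integral }W\subset Y_{L(A)}\text{ such that}\\ Z\text{ has a closed point of odd degree over the function field of }W.\end{array}
\end{equation}
We need a version of \cite[Theorem 3]{CTL} for ideals. The proof follows the one given in \cite{VPS}.

\begin{lem}\label{ctl}
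Let $Q$ be the generic member of a non-empty linear system of quadrics in $\pp^n$ with base locus $B$. Then $\cN_Q=\cN_B$.
\end{lem}

\begin{proof}
One inclusion holds because $B\subset Q$. For the other, let $A$ be the vector space of forms in the system. The variety $Q\setminus B$ is the generic fibre over $A$ of a vector bundle over $\pp^n\setminus B$. Hence $\Ch_*(Q\times Y)$ is generated by the cycles on $B\times Y$ and by the divisors which $Q$ cuts on subvarieties $W\subset\pp^n\times Y$ not contained in $B\times Y$. Such a divisor has class $c_1(O(2))\cdot[W]=0$ in $\Ch_*(\pp^n\times Y)$. So its push-forward to $Y$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $Z$ from Theorem \ref{chow}. After a Veronese embedding, it is the base locus of a linear system of quadrics. By Lemma \ref{ctl}, $\St(u)=\cN_q$ for a quadratic form $q$ of dimension $\ge2$ over a purely transcendental extension. Here $\cN_q$ denotes the norm ideal of the quadric $\{q=0\}$. If $q$ is degenerate, this quadric has a rational point, and we take $\alpha=\{1\}$.

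Otherwise, we may assume $q=\la1,a_1,\dots,a_r\ra$. Put $q_i=\la1,a_1,\dots,a_i\ra$. As in \cite{VPS}, we build Pfister forms $\pi_i\supset q_i$ over a tower of purely transcendental extensions. We check along the way that $\cN_{\pi_i}=\cN_{q_i}$.

Start with $\pi_1=q_1$. Given $\pi_i=q_i\perp s$, consider the linear system spanned by
$$q_i(y)+s(x)+a_{i+1}z^2\qquad\text{and all the products }x_jz.$$
Its base locus is the union of $\{z=0,\ \pi_i=0\}$ and $\{x=0,\ q_{i+1}=0\}$. Completing squares shows that its generic member is similar to $\psi=\pi_i\perp\la b\ra$, where $b=a_{i+1}-s(\lambda)$ and $\lambda$ is a generic vector. Setting $x=0$ in the generic member shows that $q_{i+1}\subset\psi$.

The form $\psi$ is a neighbour of $\pi_{i+1}=\pi_i\otimes\la1,b\ra$, so these two forms are isotropic over the same fields. By (\ref{descr}) and Lemma \ref{ctl},
$$\cN_{\pi_{i+1}}=\cN_\psi=\cN_{\pi_i}+\cN_{q_{i+1}}=\cN_{q_i}+\cN_{q_{i+1}}=\cN_{q_{i+1}}.$$

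Let $\alpha$ be the symbol of $\pi_r$. Over any field, the Pfister quadric $Q_\alpha$ has a point of odd degree if and only if $\alpha$ vanishes (see \cite{EKM}). Since $\St(u)=\cN_{Q_\alpha}$, the theorem follows from (\ref{descr}).
\end{proof}

\section{Some consequences}\label{four}

\subsection{Classical equivalence relations}

Every stable ideal is the sum of the ideals $\St(u)$ which it contains. Every $k(A)$ can be realised as a subfield $k(t_1,\dots,t_n)$ of the flexible closure $\wt k=k(t_1,t_2,\dots)$. So we can drop finite generation.

\begin{cor}
An ideal of $\Ch^*$ is stable if and only if it is a sum of norm ideals of smooth projective varieties over $\wt k$. For $p=2$, these varieties can be taken to be Pfister quadrics.
\end{cor}

\begin{exa}
The corollary applies to algebraic equivalence, whose ideal is generated by zero-cycles of degree zero on curves. It also applies to homological equivalence mod $p$, since the cycle class map over $\bar k$ commutes with Steenrod operations.

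Numerical equivalence is stable too \cite[Proposition 4.1]{INCHKm}. So $u_L$ is numerically trivial if and only if $\St(u)(\operatorname{Spec}L)=0$. By Theorem \ref{chow}, this means that $Z_{L(A)}$ is $p$-anisotropic, while $u$ is always a push-forward from $Z\times X$. For $p=2$, it means that $\alpha_{L(A)}\ne0$. This recovers the Chow case of the main result of \cite{INCHKm}, and \cite[Theorem 4.4]{VPS}.
\end{exa}

\subsection{Annihilators of motives}

All motives below have $\ff_2$-coefficients, and $T$ is the unit. Put $K^\perp=\{N\in\DM(k)\mid N\otimes K=0\}$. We use three known facts.

\begin{itemize}
\item[(W)] The weight complex functor $t:\DM(F)\to K^b(Chow(F))$ is exact, conservative and monoidal. Weight complexes exist and detect zero objects for any bounded weight structure on a stable $\infty$-category. They commute with weight-exact functors, in particular with field extensions \cite{Bo,So,Ao}.
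\item[(R)] Let $\alpha\in K^M_n(F)/2$ be a pure symbol, $n>0$, and let $d=2^{n-1}-1$. The Rost motive $M_\alpha$ is a summand of $M(Q_\alpha)$. The reduced Rost motive $\wt M_\alpha$ is the totalisation of $T(d)[2d]\to M_\alpha\to T$, and $M(Q_\alpha)\otimes\wt M_\alpha=0$ \cite[Section 2.1]{BSPS}.
\item[(E)] If $F=k(U)$ for a sufficiently small smooth $U$, there is an extended reduced Rost motive $\wt M_{\alpha,U}\in\DM(k)$. Its construction commutes with extensions of $k$. For $N\in\DM(k)$, we have $N\otimes\wt M_{\alpha,U}=0$ if and only if $N_F\otimes\wt M_\alpha=0$ \cite[Section 2.2]{BSPS}.
\end{itemize}

An ideal $\cI$ defines a tensor ideal of morphisms in $Chow(k)$. Let $\cT(\cI)\subset\DM(k)$ consist of the $N$ for which $t(N)$ becomes contractible over $Chow(k)/\cI$. This is a thick tensor ideal. For each cycle $u$, choose $\alpha$ as in Theorem \ref{B}, and put $K_u=\wt M_{\alpha,U}$.

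\begin{thm}\label{ann}
$(K_{u_1}\otimes\dots\otimes K_{u_s})^\perp=\cT(\St(u_1)+\dots+\St(u_s))$.
\end{thm}

\begin{proof}
Let $\alpha_i$, defined over $k(A_i)$, be the symbol of $u_i$. Over $F=k(A_1\times\dots\times A_s)$, put $\wt M=\bigotimes\wt M_{\alpha_i}$ and $\cN=\sum\cN_{Q_{\alpha_i}}$. Applying (E) $s$ times, we see that $N$ lies in the left-hand side if and only if $N_F\otimes\wt M=0$. By (W), this means that $C\otimes D$ is contractible, where $C=t(N_F)$ and $D=t(\wt M)$.

By Theorem \ref{B}, the functor
$$Chow(k)\big/\textstyle\sum\St(u_i)\longrightarrow Chow(F)/\cN$$
is fully faithful. So $N$ lies in the right-hand side if and only if $C$ is contractible modulo $\cN$. It remains to compare the two conditions on $C$.

Modulo $\cN$, all the $M_{\alpha_i}$ vanish, so $D$ becomes a non-empty direct sum of shifted Tate motives. If $C\otimes D$ is contractible, then $C$ is therefore contractible modulo $\cN$.

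Conversely, suppose that $C$ is contractible modulo $\cN$. Lifting a contraction, we find that $\mathrm{id}_C$ is homotopic to a chain map $e$ with components $e^n\in\cN$. A morphism in $\cN_Q$ factors through an object $M(Q)\otimes M'$. So, by (R), each $e^n\otimes\mathrm{id}_D$ is null-homotopic. The map $e$ preserves the stupid filtration of $C$, which is finite. Hence $e\otimes\mathrm{id}_D$ is nilpotent in the homotopy category. It is also homotopic to the identity, so $C\otimes D$ is contractible.
\end{proof}

Up to a twist, a Chow motive $M$ is given by a projector $\pi$ on an equidimensional smooth projective $X$. Put $K_M=K_\pi$. The following statement contains Theorem \ref{C}(1).

\begin{cor}\label{kos}
$(K_{M_1}\otimes\dots\otimes K_{M_s})^\perp=\la M_1,\dots,M_s\ra$ for any Chow motives $M_i$.
\end{cor}

\begin{proof}
We first check that $\St(\pi)=(\pi)$ for a projector $\pi$. By (\ref{RR}), the map $\sigma(\Gamma)=P(\Gamma)\cdot pr_1^*w(-T_X)$ respects composition in $\Ch^*(X\times X)$. Write $\sigma(\pi)=\sum_{i\geq0}\pi^{(i)}$, where $\pi^{(i)}$ has codimension $\dim X+i$ and $\pi^{(0)}=\pi$. Then $\pi^{(i)}=\sum_{a+b=i}\pi^{(a)}\circ\pi^{(b)}$. By induction, all $\pi^{(i)}$ lie in $(\pi)$. Hence so does $P(\pi)$, and $(\pi)$ is stable.

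By Theorem \ref{ann}, it remains to show that $\cT(\cI)=\mathcal D$, where $\cI=(\pi_1,\dots,\pi_s)$ and $\mathcal D=\la M_1,\dots,M_s\ra$. Clearly $\mathcal D\subset\cT(\cI)$.

As a thick subcategory, $\mathcal D$ is generated by the Chow motives $M_i\otimes M'$. So the Chow weight structure descends to $\DM(k)/\mathcal D$, by \cite[Proposition 8.1.1]{Bo}. The cycle $\pi_i$, viewed as a morphism from $T$, factors through $M_i\otimes M_i^\vee$. Thus all morphisms of $\cI$ vanish in the quotient. The image of any $N\in\cT(\cI)$ then has a contractible weight complex, and is zero by (W).
\end{proof}

\subsection{Closed points of the Balmer spectrum}

The points of the Balmer spectrum \cite{Ba} are the prime thick tensor ideals of $\DM(k)$. The specialisations of $\mathfrak a$ are the primes contained in $\mathfrak a$, so the closed points are the minimal primes. By \cite[Lemma 2.2 and Proposition 2.11]{Ba}, every $\otimes$-multiplicative family of non-zero objects is disjoint from some closed point. Since $\DM(k)$ is rigid, $N^{\otimes n}\otimes N'=0$ implies $N\otimes N'=0$.

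Following \cite{BSPS}, a point $\mathfrak a$ is of \emph{boundary type} if it never contains both $\wt M_{\alpha,U}$ and $\wt M_{\alpha,U}^\perp$. Closed points have this property. Indeed, let $\mathfrak a$ be minimal and $K\in\mathfrak a$. The family of all $K^{\otimes n}\otimes B$, with $n\ge0$ and $B\notin\mathfrak a$, must contain $0$. So $K^\perp\not\subset\mathfrak a$.

\begin{thm}\label{points}
\begin{itemize}
\item[(1)] Let $\mathfrak a$ be of boundary type, for example closed. The cycles $u$ with $K_u\notin\mathfrak a$ are the homogeneous elements of a stable ideal $\cI_{\mathfrak a}$. For a Chow motive $M$,
$$M\in\mathfrak a\ \Leftrightarrow\ K_M\notin\mathfrak a\ \Leftrightarrow\ M=0\text{ modulo }\cI_{\mathfrak a}.$$
All specialisations of $\mathfrak a$ contain the same Chow motives as $\mathfrak a$.
\item[(2)] Every point specialises to a closed point containing the same Chow motives.
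\item[(3)] For every stable ideal $\cI$, the ideal $\cT(\cI)$ is an intersection of closed points.
\end{itemize}
\end{thm}

\begin{proof}
(1) Since $\mathfrak a$ is prime and of boundary type, $K_u\notin\mathfrak a$ is equivalent to $K_u^\perp\subset\mathfrak a$. Suppose that $K_{u_i}\notin\mathfrak a$ for all $i$, and that $v\in\sum\St(u_i)$. By Theorem \ref{ann}, $K_v^\perp\subset(\bigotimes K_{u_i})^\perp\subset\mathfrak a$. So $\cI_{\mathfrak a}$ is a stable ideal. The displayed equivalences follow from Corollary \ref{kos}. If $\mathfrak b\subset\mathfrak a$ and $M\in\mathfrak a$, then $K_M\notin\mathfrak b$, while $M\otimes K_M=0$. Hence $M\in\mathfrak b$.

(2) Given a point $\mathfrak b$, consider the objects $N\otimes K_{M_1}\otimes\dots\otimes K_{M_s}$, where $N\notin\mathfrak b$, $s\ge0$, and the $M_i$ are Chow motives in $\mathfrak b$. They form a multiplicative family, and are non-zero by Corollary \ref{kos}. A closed point disjoint from this family is contained in $\mathfrak b$. It also contains every Chow motive $M\in\mathfrak b$, since it does not contain $K_M$.

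(3) A contraction modulo $\cI$ involves only finitely many elements of $\cI$. So, by Theorem \ref{ann}, $\cT(\cI)$ is the union of the ideals $K^\perp$, where $K$ runs over finite products of the $K_u$ with $u\in\cI$. If $N\notin\cT(\cI)$, all the objects $N^{\otimes n}\otimes K$ are non-zero. A closed point avoiding them contains $\cT(\cI)$ but not $N$.
\end{proof}

This completes the proof of Theorem \ref{C}.

\begin{exa}
Let $k=\mathbb C$, and apply (2) to the kernel of the \'etale realisation. We get a closed point which contains a Chow motive exactly when its \'etale cohomology mod $2$ vanishes. This point is not isotropic. Indeed, the torsion summand of the motive of an Enriques surface (cf. \cite{GO}) has non-zero cohomology mod $2$. But its projector is a torsion cycle, so it is numerically trivial over every field, and the motive vanishes in all isotropic realisations.
\end{exa}

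\begin{thebibliography}{99}
\bibitem{Ao} K. Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020).
\bibitem{Ba} P. Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. 588 (2005).
\bibitem{BG} P. Balmer, M. Gallauer, \emph{The geometry of permutation modules}, Invent. Math. 241 (2025).
\bibitem{Bo} M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).
\bibitem{Br} P. Brosnan, \emph{Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{CTL} J.-L. Colliot-Th\'el\`ene, M. Levine, \emph{Une version du th\'eor\`eme d'Amer et Brumer pour les z\'ero-cycles}, arXiv:0911.4644.
\bibitem{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS, 2008.
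\bibitem{GO} S. Gorchinskiy, D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013).
\bibitem{HU} C. Huneke, B. Ulrich, \emph{The structure of linkage}, Ann. of Math. 126 (1987).
\bibitem{LM} M. Levine, F. Morel, \emph{Algebraic cobordism}, Springer, 2007.
\bibitem{Mi} J. Milnor, \emph{On the cobordism ring $\Omega^*$ and a complex analogue, I}, Amer. J. Math. 82 (1960).
\bibitem{PS} C. Peskine, L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques, I}, Invent. Math. 26 (1974).
\bibitem{So} V. Sosnilo, \emph{Theorem of the heart in negative K-theory for weight structures}, Doc. Math. 24 (2019).
\bibitem{Sym} A. Vishik, \emph{Symmetric operations in algebraic cobordism}, Adv. Math. 213 (2007).
\bibitem{INCHKm} A. Vishik, \emph{Isotropic and numerical equivalence for Chow groups and Morava K-theories}, Invent. Math. 237 (2024).
\bibitem{VPS} A. Vishik, \emph{Varieties and pure symbols}, arXiv:2509.00592.
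\bibitem{BSPS} A. Vishik, \emph{The Balmer spectrum of Voevodsky motives and pure symbols}, arXiv:2509.00584.
\bibitem{BP} A. Vishik, \emph{On the numerical triviality of $BP$-cycles}, arXiv:2601.07955.
\end{thebibliography}
\end{document}
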